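\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\hgt}{ht}

\title{An infinite hierarchy of saturation functions\\ of edge-ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bo\v skovi\'c and Keszegh found edge-ordered graphs with superlinear saturation functions. They asked whether saturation and semisaturation functions of edge-ordered graphs have finitely or infinitely many orders of magnitude. We show that both have infinitely many: for every integer $k\ge 0$ there is an edge-ordered complete graph for which both functions are $n(\log n)^{k/(k+1)+o(1)}$.

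In fact, we determine the exponent of $\log n$ for every edge-ordered complete graph, in all three variants of the problem, in terms of an explicit parameter of the edge-order. The exponents that occur are exactly $0,\frac12,\frac23,\frac34,\dots$ and $1$.

Among all edge-ordered graphs, we characterize those whose semisaturation function is linear and those for which it is $n(\log n)^{1-o(1)}$. We also show that a superlinear semisaturation function is always at least $n(\log n)^{1/2-o(1)}$.
\end{abstract}

\section{Introduction}

In an \emph{edge-ordered graph} the edges of a finite simple graph are linearly ordered. We describe the order by an injective real labeling $l$, and copies of one edge-ordered graph in another must preserve it. The first and the last edge of an edge-ordered graph $G$ are denoted by $e_0$ and $e_{\max}$. A new edge can be inserted at many places of the order, which led Bo\v skovi\'c and Keszegh~\cite{BK} to three versions of the saturation problem.

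\begin{defi}
Let $G$ be an edge-ordered graph. The \emph{semisaturation function} $ssat_e(n,G)$ is the least number of edges of an $n$-vertex edge-ordered graph $H$ in which joining any two non-adjacent vertices creates a new copy of $G$, for \emph{every} label of the new edge. If we require this only when the new edge gets the \emph{minimal} label, or only for \emph{some} label, we obtain $ssat_m(n,G)$ and $ssat_s(n,G)$. The \emph{saturation functions} $sat_e$, $sat_m$, $sat_s$ are defined by requiring in addition that $H$ has no copy of $G$. In each case $H$ is called a \emph{host graph}.
\end{defi}

Throughout, $n$ is large, logarithms have base $2$, and implied constants may depend on $G$.

\subsection{History}

Erd\H os, Hajnal and Moon~\cite{EHM} started the subject by finding the saturation number of complete graphs. For graphs~\cite{KT}, $0$-$1$ matrices~\cite{FK} and vertex-ordered graphs~\cite{BKord}, only two orders of magnitude occur, namely $O(1)$ and $\Theta(n)$. A third one, $\Theta(n\log n)$, appears for rainbow complete graphs with a bounded number of colors~\cite{Fer,GLP,Kor}. For oriented graphs, Bo\v skovi\'c and Keszegh~\cite{BKori} recently proved that these three are the only orders of semisaturation functions, while a saturation function can also be $\Theta(n\sqrt{\log n})$.

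The Tur\'an theory of edge-ordered graphs was developed by Gerbner et al.~\cite{Ger}, and their saturation theory in~\cite{BK}. That paper proves that semisaturation functions are $O(n\log n)$ and characterizes the bounded ones. Using a covering theorem of Katona and Szemer\'edi~\cite{KS}, it also shows that $ssat_m(n,G)=\Omega(n\sqrt{\log n})$ if the two ends of $e_0$ see two of their common neighbors in opposite orders. This gave three types of behaviour, but the exponent of $\log n$ was not determined for any superlinear example. The following questions are raised in~\cite{BK}. Are there infinitely many orders of magnitude, for saturation and for semisaturation? Is a pair of common neighbors in opposite orders the only reason for superlinear growth? Do $sat_m$ and $ssat_m$ always have the same order?

\subsection{Our results}

We answer the first two questions, and the third one for complete graphs. To every edge $e$ of an edge-ordered graph $G$ we assign a \emph{height} $\hgt(G,e)\in\{0,1,2,\dots,\infty\}$, which is read off from the order of the edges near $e$. Put
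\[\alpha(k)=\frac{k}{k+1},\qquad \alpha(\infty)=1.\]
Our main result, Theorem~\ref{thm:complete}, says that for every edge-ordered complete graph $G$ on at least three vertices
\[sat_e(n,G)=n(\log n)^{\alpha(k)+o(1)},\qquad\text{where } k=\max\{\hgt(G,e_0),\hgt(G,e_{\max})\}.\]
Similar formulas hold for the other five functions. Every value of $k$ occurs, so there are infinitely many orders of magnitude. In contrast with oriented graphs, this happens already for semisaturation. For $k=1$ we get exactly $\Theta(n\sqrt{\log n})$. The examples of finite height have no common neighbors in opposite orders.

For an arbitrary graph, the height locates the exponent of the semisaturation function between two consecutive values of $\alpha$. We also characterize linear semisaturation functions and find a gap above them (Theorem~\ref{thm:general}).

Here is the source of the exponents. Suppose that $e_0=ab$, that $u,w$ are common neighbors of $a$ and $b$, and that $l(aw)<l(uw)<l(bw)$. In a host graph, an edge playing the role of $uw$ is a threshold which splits the neighbors of $w$ into two groups. A single new vertex $u$ brings a new threshold for many vertices $w$ at once, so vertices of degree $d$ can be told apart by about $d^2$ comparisons. If the edges at $u$ need thresholds of their own, this saving is only partly available. The height measures the depth of this dependence.

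\subsection{Table of results}

\begin{table}[ht]
\centering
\begin{tabular}{|p{5.2cm}|p{6cm}|p{2.5cm}|}
\hline
Graph, with $k=\hgt(G,e_0)$ & Bound & Reference\\ \hline
complete, $k=0$ & $sat_m=\Theta(n)$ & Theorem~\ref{thm:complete}\\ \hline
complete, $k=1$ & $sat_m=\Theta(n\sqrt{\log n})$ & Theorem~\ref{thm:complete}\\ \hline
complete & $sat_m=n(\log n)^{\alpha(k)+o(1)}$ & Theorem~\ref{thm:complete}\\ \hline
complete & $sat_m=\Theta(ssat_m)$ & Claim~\ref{cl:same}\\ \hline
all windows of $e_0$ plain & $ssat_m=O(n)$ & Theorem~\ref{thm:general}\\ \hline
some window of $e_0$ not plain & $ssat_m\ge n(\log n)^{1/2-o(1)}$ & Theorem~\ref{thm:general}\\ \hline
any $G$ & $ssat_m\ge n(\log n)^{\alpha(k)-o(1)}$\newline $ssat_m=O(n(\log n)^{\alpha(k+1)})$ & Theorem~\ref{thm:general}\\ \hline
\end{tabular}
\caption{The results for the minimal label. See Section~\ref{sec:height} for the definitions.}
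\end{table}

\section{The height of an edge}\label{sec:height}

Fix an edge $e=ab$ of an edge-ordered graph $G$, and let
\[W=N(a)\cap N(b),\qquad A=N(a)\setminus N[b],\qquad B=N(b)\setminus N[a].\]
We divide the edges of $G-e$ into four classes. A \emph{chord} has both ends in $W$. An \emph{$a$-edge} has both ends in $\{a\}\cup A\cup W$ and is not a chord. A \emph{$b$-edge} has both ends in $\{b\}\cup B\cup W$ and is not a chord. The remaining edges are \emph{free}. The edges of $G-e$ incident to $a$ or $b$ are also called \emph{spokes}. If $G$ is complete, then $G-e$ consists of spokes and chords only.

\begin{defi}
For each $w\in W$ take the closed interval with endpoints $l(aw)$ and $l(bw)$. The connected components of the union of these intervals are the \emph{windows} of $e$. We write $I_w$ for the window that contains the interval of $w$. An edge of $G-e$ \emph{lies in} a window if its label does. A window $I$ is \emph{tame} if the following two conditions hold.
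\begin{itemize}
\item[(T1)] The non-free edges lying in $I$, listed in increasing or in decreasing order, can be divided into three consecutive parts: an \emph{$a$-run} of $a$-edges, a \emph{middle run} containing no spokes, and a \emph{$b$-run} of $b$-edges.
\item[(T2)] If $I_v=I_w=I$, then $l(av)<l(aw)$ if and only if $l(bv)<l(bw)$.
\end{itemize}
A tame window is \emph{plain} if its middle run can be chosen to be empty.
\end{defi}

\begin{defi}
A \emph{ranking} assigns a non-negative integer $h(w)$ to each $w\in W$ and a non-negative integer $h(I)$ to each window $I$, so that
\begin{itemize}
\item[(R1)] $h(I_w)\le h(w)$ for all $w\in W$,
\end{itemize}
and so that, whenever a chord $uv$ lies in a window $I$,
\begin{itemize}
\item[(R2)] $\min\{h(u),h(v)\}<h(I)$,
\item[(R3)] $\max\{h(u),h(v)\}>0$, and $\max\{h(u),h(v)\}>h(I_u)$ if $I_u=I_v$.
\end{itemize}
If all windows are tame and a ranking exists, the \emph{height} $\hgt(G,e)$ is the least $k\ge0$ for which there is a ranking with values in $\{0,\dots,k\}$. Otherwise $\hgt(G,e)=\infty$.
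\end{defi}

The conditions only compare values with each other and with $0$. Hence a finite height is at most $2|W|$, and the height can be found by a finite check.

\begin{claim}\label{cl:example}
For every integer $k\ge0$ there is an edge-ordering $G_k$ of $K_{k+5}$ with $\hgt(G_k,e_0)=k$ and $\hgt(G_k,e_{\max})=0$.
\end{claim}

\begin{proof}
Call the vertices $a,b,w_0,\dots,w_k,a',b'$. The order begins with
\[ab,\quad aw_0,\,bw_0,\quad aw_1,\,w_0w_1,\,bw_1,\quad\dots,\quad aw_k,\,w_{k-1}w_k,\,bw_k.\]
It continues with the other edges $w_iw_j$ in any order, and ends with
\[aa',\,ab',\,ba',\,bb',\quad w_0a',\,w_0b',\quad\dots,\quad w_ka',\,w_kb',\quad a'b'.\]
Each window of $a'b'$ contains just two spokes, so $a'b'$ has height $0$. The windows of $ab$ are $I_{w_0},\dots,I_{w_k}$ and $I_{a'}=I_{b'}$, and they are tame. For $1\le i\le k$, conditions (R1) and (R2) give $\min\{h(w_{i-1}),h(w_i)\}<h(w_i)$. So every ranking has $h(w_0)<\dots<h(w_k)$. Conversely, we get a ranking by setting $h(w_i)=h(I_{w_i})=i$ and all other values to $0$.
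\end{proof}

\section{General upper bounds}\label{sec:upper}

Let $x,y$ be distinct non-adjacent vertices of an edge-ordered graph. A \emph{witness} for $(G,e)$ at $x,y$ is a copy of $G-e$ in which the ends of $e$ are mapped to $x$ and $y$, in some order.

\begin{defi}
Let $G$ have $r\ge3$ vertices. A \emph{$(q,d)$-system} for $(G,e)$ is an edge-ordered graph with an independent set of $q$ \emph{terminals}, each of degree at most $d$, such that at any two terminals there is a witness containing no third terminal, and the non-terminals induce an $(r-2)$-colorable graph.
\end{defi}

In our constructions several edges may receive the same label. The edges of one witness will always have distinct labels, so ties can be broken arbitrarily.

\subsection{From systems to host graphs}

A system may have many non-terminals, and joining them to all other vertices would cost too much. The next lemma avoids this. Its last step, placing the witnesses for $e_{\max}$ below those for $e_0$, is taken from~\cite{BK}.

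\begin{lem}\label{lem:transfer}
Let $G$ have $r\ge3$ vertices, and let $q=\lceil n^{1/5}\rceil$ and $d\ge1$.
\begin{itemize}
\item[(i)] If $(G,e)$ has a $(q,d)$-system for some edge $e$, then $ssat_s(n,G)=O(dn)$.
\item[(ii)] If $(G,e_0)$ has a $(q,d)$-system, then $ssat_m(n,G)=O(dn)$.
\item[(iii)] If both $(G,e_0)$ and $(G,e_{\max})$ have one, then $ssat_e(n,G)=O(dn)$.
\end{itemize}
If $G$ is complete, the same bounds hold for $sat_s$, $sat_m$ and $sat_e$.
\end{lem}

\begin{proof}
Let $F$ be the set of the one or two edges in question. Keep only one witness for each pair of terminals and each $e\in F$, so that the systems have $O(q^2)$ vertices. Glue the systems along their terminal set $[q]$.

We first provide witnesses at the pairs formed by a terminal and a non-terminal. The non-terminals will form four layers $C_j$, $j\in\mathbb Z_4$, each properly colored with $r-2$ colors. Put the present non-terminals into $C_0$. For every terminal $x$, every $j\in\mathbb Z_4$, every color $c$ and every $e=ab\in F$, add to $C_j$ a new copy $Q(x,j,c,e)$ of $G-\{a,b\}$, and give its vertices distinct colors. Join $x$ to this copy in the way $a$ is joined to $G-\{a,b\}$.

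After all copies have been added, join to $Q(x,j,c,e)$, in the way $b$ is joined to $G-\{a,b\}$, every vertex of $C_{j-1}$ that has color $c$ and is not adjacent to $x$. Each new edge is created for exactly one copy, so it can inherit its label from $G$. Call the resulting graph $S$. It has $O(q^2)$ vertices and its terminals have degree $O(d)$. Every non-adjacent pair that contains a terminal has a witness for each $e\in F$, and this witness uses no terminal outside the pair.

We claim that $S$ contains no $K_r$. An edge between two layers has one end in some $Q(x,j,c,e)$. This end has no terminal neighbor other than $x$, while the other end is not adjacent to $x$. Thus a clique containing a terminal meets at most one layer, and has at most $r-1$ vertices. A clique of non-terminals that meets more than one layer lies in some $C_{j-1}\cup C_j$. Its part in $C_j$ lies in a single copy $Q(x,j,c,e)$, so its part in $C_{j-1}$ has color $c$ and is a single vertex. This proves the claim.

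Now take five disjoint copies of $S-[q]$, and let $C$ be their vertex set, so $|C|=O(n^{2/5})$. Add a set $V\subseteq[q]^5$ of $n-|C|$ further vertices. Join $x=(x_1,\dots,x_5)\in V$ to the $i$-th copy as the terminal $x_i$ is joined in $S$, with the same labels. The resulting graph $H$ has $O(dn)$ edges and no $K_r$. Two vertices of $V$ differ in some coordinate. Hence every non-adjacent pair not contained in $C$ has a witness for each $e\in F$.

Joining such a pair creates a copy of $G$ for a suitable label in case (i), and for the minimal label in case (ii). In case (iii), shift the labels so that all edges created for $e_{\max}$ precede all edges created for $e_0$. Any label is then above the whole witness for $e_{\max}$ or below the whole witness for $e_0$, so it creates a copy of $G$.

It remains to treat the $O(n^{4/5})$ pairs inside $C$. For semisaturation, join all of them. If $G$ is complete, then $H$ is $G$-free, and we add edges inside $C$, with any labels, for as long as this is possible without creating $G$.
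\end{proof}

\subsection{Constructions of systems}

Every pair $(G,e)$ has a $(q,O(\log q))$-system, by the binary construction of~\cite{BK}. Take $\lceil\log q\rceil$ copies of $G-\{a,b\}$, and let a terminal play $a$ or $b$ for the $i$-th copy according to its $i$-th binary digit. To do better, we use two conventions.

First, \emph{free edges can be ignored}. We will embed only $a$, $b$, the set $U=W\cup A\cup B$ and the non-free edges. Each non-terminal will be a copy of one vertex of $U$, and each copy of a vertex of $A\cup B$ will belong to a single terminal. For every pair of terminals we can then add new copies of the missing vertices of $G$, and add the free edges with labels that fit into the witness. No free edge is needed by two different pairs, and the degrees of the terminals do not change. Coloring each non-terminal by the vertex of $G$ that it copies gives the required coloring.

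Second, labels will be tuples, ordered lexicographically. For a tame window $I$, fix the three runs, with an empty middle run if $I$ is plain. Let $\lambda_I$ be the left endpoint of $I$. Let $\sigma_I=1$ if the $a$-run precedes the $b$-run, and $\sigma_I=-1$ otherwise. By (T2), there is a real function $\tau$ on the non-free edges of $I$ that preserves the order within each run and satisfies $\tau(aw)=\tau(bw)$ whenever $I_w=I$.

\begin{lem}\label{lem:plain}
If all windows of $e$ are plain, then $(G,e)$ has a $(q,O(1))$-system for every $q$.
\end{lem}

\begin{proof}
Take one copy of $W$ with its chords. Give each terminal $x\in[q]$ its own copy of $A\cup B$, and add a copy of every $a$-edge and $b$-edge $f$, with $x$ playing both $a$ and $b$. If $f$ lies in a window $I$, label this copy $(\lambda_I,\sigma_Ix,\tau(f))$. For $w\in W$, the spokes $aw$ and $bw$ give the same edge and the same label. A copy of an edge $f$ that lies in no window gets the label $(l(f),0,0)$. For $x<y$ we obtain a witness with $x$ as $a$ and $y$ as $b$.
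\end{proof}

\begin{lem}\label{lem:system}
Let $\hgt(G,e)=k<\infty$. Put $K=k$ if $A\cup B=\emptyset$, and $K=k+1$ otherwise. Then $(G,e)$ has a $\big(q,O((\log q)^{\alpha(K)})\big)$-system for every $q\ge2$.
\end{lem}

\begin{proof}
Take a ranking $h$ with values at most $k$. For $v\in A\cup B$, put $h(v)=k+1$ and let $I_v$ be the window in which the spoke at $v$ lies. If there is no such window, let $I_v$ be a new dummy window with $h(I_v)=0$, in which no edge lies. Let $m=|E(G)|$, let $\rho$ be a positive multiple of $4m$, and put $D=\rho^{K+1}$. We construct a system with at least $2^{D/2}$ terminals of degree $O(\rho^K)$. The lemma follows by taking the least $\rho$ with $2^{D/2}\ge q$ and deleting surplus terminals.

\medskip\noindent\textbf{The schedule.}
The terminals will be binary words with positions $t\in[D]$. For every position $t$, choose independently and uniformly
\[c_I(t)\in[\rho^{h(I)}]\ \text{ for each window } I,\qquad r_v(t)\in[\rho^{h(v)-h(I_v)}]\ \text{ for each } v\in U.\]
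This makes sense by (R1). The pair $\kappa_v(t)=(c_{I_v}(t),r_v(t))$ is uniform on $\rho^{h(v)}$ values. For each $v\in U$, divide $[D]$ into intervals of length $\rho^{h(v)+1}/(4m)$, called \emph{$v$-epochs}.

An \emph{inner edge} is a non-free edge that lies in a window and is not a spoke. We always write it as $uv$ with $h(u)\le h(v)$. A position $t$ is \emph{bad} if, for some inner edge $uv$ and some $t'\ne t$ in the $u$-epoch of $t$, one of the following happens:
\begin{itemize}
\item[(B1)] $\kappa_u(t')=\kappa_u(t)$ and $\kappa_v(t')=\kappa_v(t)$;
\item[(B2)] $uv$ is a chord lying in the window $I$, and $c_I(t')=c_I(t)$.
\end{itemize}
Fix $uv$, $t$ and $t'$. The probability of (B1) is $\rho^{-h(u)-h(v)}$ if $I_u\ne I_v$, and $\rho^{-h(u)-h(v)+h(I_v)}$ if $I_u=I_v$. In both cases it is at most $\rho^{-h(u)-1}$. For a chord this follows from (R3), and for any other inner edge from $h(v)=k+1$. By (R2), the probability of (B2) is also at most $\rho^{-h(u)-1}$. So $t$ is bad with probability at most $2m/(4m)=1/2$. Fix the choices so that at least $D/2$ positions are \emph{good}, that is, not bad.

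\medskip\noindent\textbf{The graph.}
The terminals are the words $x\in\{0,1\}^D$ that vanish at all bad positions. For a terminal $x$, a good position $t$ and $v\in U$, define the vertex
\[\phi_{x,t}(v)=(v,E,\kappa_v(t),z).\]
Here $E$ is the $v$-epoch of $t$. If $v\in W$, then $z$ is the part of $x$ before $E$, and if $v\in A\cup B$, then $z=x$. Put $\phi_{x,t}(a)=\phi_{x,t}(b)=x$. The graph consists of all edges $\phi_{x,t}(f)$, where $f$ is a non-free edge of $G-e$. There are $4m\rho^{K-h(v)}$ epochs for $v$, so each terminal is adjacent to at most $4m\rho^K$ copies of $v$. Hence its degree is $O(\rho^K)$.

\medskip\noindent\textbf{The labels.}
For a window $I$, let $P_I(t)=\{t'\in[D]:c_I(t')=c_I(t)\}$ and
\[p_I(x,t)=\sum_{t'\in P_I(t)}2x_{t'}4^{-t'},\qquad
p^*_I(x,t)=4^{-t}+\sum_{t'\in P_I(t),\ t'<t}2x_{t'}4^{-t'}.\]
Give the edge $\phi_{x,t}(f)$ the label
\[\begin{cases}
(l(f),0,0,0) & \text{if $f$ lies in no window,}\\
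(\lambda_I,\,c_I(t),\,\sigma_Ip_I(x,t),\,\tau(f)) & \text{if $f$ is in the $a$-run or the $b$-run of $I$,}\\
(\lambda_I,\,c_I(t),\,\sigma_Ip^*_I(x,t),\,\tau(f)) & \text{if $f$ is in the middle run of $I$.}
\end{cases}\]

We must check that the label depends only on the edge. The edge determines $f$, except that it does not distinguish $aw$ from $bw$ for $w\in W$, and these two give the same label. This settles the edges outside the windows. If $f$ is a spoke at $v\in U$ lying in $I$, then $I=I_v$. The edge determines $x$ and $c_I(t)$, hence the label.

Finally, let $f=uv$ be an inner edge lying in $I$. The edge $\phi_{x,t}(f)$ determines the $u$-epoch of $t$ as well as $\kappa_u(t)$ and $\kappa_v(t)$. As (B1) fails, it determines $t$. If $f$ is not a chord, the edge also determines $x$. If $f$ is a chord, then $f$ is in the middle run. As (B2) fails, all positions in the sum defining $p_I^*(x,t)$ precede the $u$-epoch of $t$, so their digits are recorded in $\phi_{x,t}(u)$. Thus the labels are well defined.

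\medskip\noindent\textbf{The witnesses.}
Let the terminals $x,y$ first differ at position $t$, say $x_t=0$ and $y_t=1$. Then $t$ is good, and $\phi_{x,t}$ and $\phi_{y,t}$ agree on $W$. Use $\phi_{x,t}$ on $\{a\}\cup A\cup W$ and $\phi_{y,t}$ on $\{b\}\cup B\cup W$. For every window $I$,
\[p_I(x,t)<p_I^*(x,t)=p_I^*(y,t)<p_I(y,t).\]
The first coordinate of the labels correctly orders the windows and the edges outside them. Inside a window the second coordinate is constant, the third one orders the three runs, and the fourth one orders each run. So we have a witness.
\end{proof}

\section{Superlinear saturation functions}\label{sec:lower}

We show that among many vertices of small degree there are two at which only edges of small height have witnesses. We pass to smaller and smaller subsets, on which the neighborhoods become more and more alike. The main point is to compare old neighbors with new edges only rarely. Our schedule for this is modelled on the periodic rebuilding of data structures by Bentley and Saxe~\cite{BS}.

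\begin{lem}\label{lem:pair}
For every integer $k\ge1$ there is a constant $C$ with the following property. Let $T$ be an independent set in an edge-ordered graph $H$, and let all its vertices have degree at most $d$, where $d\ge2$.
\begin{itemize}
\item[(i)] If $\log|T|\ge Cd^{1+1/k}\log d$, then there are distinct $x,y\in T$ such that $\hgt(G,e)<k$ for every pair $(G,e)$ with a witness at $x,y$.
\item[(ii)] For $k=1$, the same conclusion holds if $\log|T|\ge Cd^2$.
\item[(iii)] If $\log|T|\ge Cd^2\log d$, then there are distinct $x,y\in T$ such that all windows of $e$ are plain for every pair $(G,e)$ with a witness at $x,y$.
\end{itemize}
\end{lem}

\begin{proof}
After adding pendant edges, we may assume that every vertex of $T$ has degree exactly $d$. For $x\in T$, let $L(x)$ be the set of labels of the edges spanned by $N[x]$, so $|L(x)|\le d^2$. If $x,y\in T$ are distinct, then no edge at $x$ has its label in $L(y)$.

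We begin with (i). Let $s_1(x)<\dots<s_d(x)$ be the labels of the edges at $x$, and let $v_1(x),\dots,v_d(x)$ be their other ends.

\medskip\noindent\textbf{The process.}
Put $\varepsilon=1/(10d^3)$. We shrink a set $X$, starting from $X=T$. There are two kinds of \emph{steps}.
\begin{itemize}
\item \emph{Fixing.} Suppose that $i\in[d]$ is not yet fixed, and that some vertex $v$ satisfies $v_i(x)=v$ for at least $\varepsilon|X|$ elements $x\in X$. Keep only these elements, call $i$ \emph{fixed}, and write $v_i=v$.
\item \emph{Cutting.} Suppose that $i\in[d-1]$ is not yet cut, and that some real $z$ satisfies $s_i(x)<z<s_{i+1}(x)$ for at least $\varepsilon|X|$ elements $x\in X$. Keep only these elements, call $i$ \emph{cut}, and call $z$ a \emph{cut point}.
\end{itemize}
There can be at most $2d-1$ steps. Separating $i$ from $i+1$ for every cut index $i$ divides $[d]$ into intervals, called \emph{clusters}. The cut points divide the real line into open \emph{cells}, one for each cluster. For $x\in X$, the label $s_i(x)$ is in the cell of the cluster of $i$. A fixing step \emph{involves} the cluster of the fixed index, and a cutting step involves the two clusters it creates. An edge $v_iv_j$ of $H$ is \emph{known} once $i$ and $j$ are both fixed.

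Between steps we use two further operations, each of which keeps at least $|X|/d^2$ elements.
\begin{itemize}
\item To \emph{refresh} a cluster with first index $i$, pass to a largest subset of $X$ on which $s_i(x)$ has the same position among the labels of the currently known edges.
\item To \emph{resolve} a known edge $f$, pass to a largest subset of $X$ on which $l(f)$ has the same position among $s_1(x),\dots,s_d(x)$.
\end{itemize}

Let $\rho=\lceil(2d)^{1/k}\rceil$. After step $t$, an index fixed at step $t'$ has \emph{age} $t-t'+1$ and \emph{level} $\lfloor\log_\rho(t-t'+1)\rfloor$, which is in $\{0,\dots,k-1\}$. If a cluster contains a fixed index, its \emph{level} is the least $g\ge0$ such that it contains a fixed index of level at most $g$, or at least $\rho$ fixed indices of level at most $g+1$. For $J\subseteq[d]$, let $Y(J)$ consist of the $\rho$ youngest fixed indices in $J$, or of all of them if there are fewer. After step $t$ we do the following.
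\begin{itemize}
\item[(a)] Refresh the clusters involved in the step. For every $g$ with $\rho^g\mid t$, refresh all clusters of level $g$.
\item[(b)] For $J=[d]$ and for every cluster $J$, resolve all unresolved edges $v_iv_j$ with $i,j\in Y(J)$.
\end{itemize}
Then we make another step if one is possible, and stop otherwise.

\medskip\noindent\textbf{The cost.}
At any time, fewer than $\rho^{g+1}$ indices have level at most $g$. So at most $\rho^{g+1}+\rho^{g+2}/\rho=2\rho^{g+1}$ clusters have level $g$. At most $2d/\rho^g$ step numbers are divisible by $\rho^g$. Hence there are at most $4d+4kd\rho$ refreshes.

An edge has to be resolved only when one of its two indices enters $Y([d])$ or enters the union of the sets $Y(J)$ over all clusters $J$. Each entry accounts for at most $\rho$ edges. There are at most $d$ entries into $Y([d])$. A cutting step removes no index from the union, and a fixing step removes at most one, so there are at most $2d$ entries into the union. Hence at most $3d\rho$ edges are resolved.

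Altogether $\log|X|$ drops by $O(kd\rho\log d)$. If $C$ is large enough, then $|X|\ge4$ at the end.

\medskip\noindent\textbf{The pair.}
Choose $x,y$ independently and uniformly from the final set $X$. Since no step is possible, the probability that $v_i(x)\in N(y)$ for some unfixed $i$ is at most $d^2\varepsilon$. The probability that $L(y)$ meets $(s_i(x),s_{i+1}(x))$ for some uncut $i$ is at most $d^3\varepsilon$, and likewise with $x,y$ exchanged. Also, $x=y$ has probability at most $1/4$. So there are distinct $x,y\in X$ for which none of this happens.

For a cluster $J$, let $\Delta_J(x)$ be the smallest closed interval containing $\{s_i(x):i\in J\}$, and define $\Delta_J(y)$ similarly. We have shown:
\begin{itemize}
\item[(P1)] every common neighbor of $x$ and $y$ is $v_i$ for a fixed index $i$;
\item[(P2)] $\Delta_J(x)\cap L(y)=\Delta_J(y)\cap L(x)=\emptyset$ for every cluster $J$.
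\end{itemize}
In particular, $\Delta_J(x)$ and $\Delta_J(y)$ are disjoint.

\medskip\noindent\textbf{The windows.}
Take a witness for $(G,e)$ at $x,y$ and identify it with $G-e$, say with $a=x$ and $b=y$. By (P1), each $w\in W$ is some $v_i$, with $l(aw)=s_i(x)$ and $l(bw)=s_i(y)$. This gives (T2). Both labels are in the cell of the cluster of $i$. So every window $I$ is contained in the cell of one cluster $J=J(I)$, and its endpoints are in $\Delta_J(x)$ and $\Delta_J(y)$.

Every spoke lying in $I$ has its label in one of these two intervals. By (P2), the non-free edges with labels in $\Delta_J(x)$ are $a$-edges, and those with labels in $\Delta_J(y)$ are $b$-edges. Therefore $I$ is tame. Moreover,
\begin{equation}\label{eq:sep}
\text{the label of a chord lying in $I$ separates $\Delta_J(x)$ from $\Delta_J(y)$.}
\end{equation}

\medskip\noindent\textbf{The ranking.}
For $v_i\in W$, let $h(v_i)$ be the final level of $i$, and let $h(I)$ be the final level of $J(I)$. All values are less than $k$, and (R1) holds by the definition of the level of a cluster. Let $f=v_iv_j$ be a chord lying in $I$, and put $J=J(I)$ and $g=h(I)$. By \eqref{eq:sep}, the edge $f$ was never resolved, and it was not known at any refresh of $J$.

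Let $t$ be the number of steps, and let $t_0\ge0$ be the largest multiple of $\rho^g$ with $t_0\le t$. We claim that $J$ was refreshed after some step numbered at least $t_0$. This is clear if such a step involves $J$. Otherwise $t_0\ge1$, because a cluster containing a fixed index is involved in some step. Then $J$ already existed after step $t_0$, with the same fixed indices. Its level was at most $g$ at that time, so (a) refreshed it. This proves the claim. Consequently $i$ or $j$ was fixed later than step $t_0$, and has final age at most $t-t_0<\rho^g$. Its level is less than $g$, which is (R2).

Let $\mu=\max\{h(v_i),h(v_j)\}$. All indices of level $0$ belong to $Y([d])$, and $f$ is unresolved, so $\mu\ge1$. Suppose that $I_{v_i}=I_{v_j}=I'$. Then $i,j\in J(I')$, and one of them is not in $Y(J(I'))$. Hence $J(I')$ contains at least $\rho$ fixed indices of level at most $\mu$, and $h(I')\le\mu-1$. This is (R3), and (i) is proved.

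\medskip\noindent\textbf{Proof of (ii).}
Use the same steps, but replace (a) and (b) as follows. After each fixing step, resolve all newly known edges simultaneously. There are at most $d$ of them, and their labels can be interleaved with $s_1(x),\dots,s_d(x)$ in at most $4^d$ ways. So $\log|X|$ drops by $O(d^2)$ in total. As before, we find $x,y$ for which all windows are tame and \eqref{eq:sep} holds. Every chord is now resolved, so no chord lies in a window, and the height is $0$.

\medskip\noindent\textbf{Proof of (iii).}
Losing a factor of at most $d^2$, assume that $|L(x)|=M$ for all $x\in T$. This time let $s_1(x)<\dots<s_M(x)$ be all the elements of $L(x)$, and put $\varepsilon=1/(10d^4)$. In a fixing step we ask that $s_i(x)$ be the label of an edge from $x$ to a given vertex $v$. In a cutting step we ask that $s_i(x)\le z\le s_{i+1}(x)$, and cells are now closed intervals. We make steps as long as possible and use no other operations. Then $\log|X|$ drops by $O(d^2\log d)$. The random choice gives distinct $x,y$ that satisfy (P1), and such that for uncut $i$ the closed interval $[s_i(x),s_{i+1}(x)]$ misses $L(y)$, and vice versa.

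Take a witness at $x,y$, with $a=x$ and $b=y$. Again (P1) gives (T2), and the interval of each $w\in W$ is contained in a cell. Two such intervals in different cells are disjoint, as they have no common endpoint. Hence a window $I$ is contained in the cell of a cluster $J$, and its endpoints are labels of spokes with indices in $J$. It follows that $L(x)\cap I\subseteq\Delta_J(x)$ and $L(y)\cap I\subseteq\Delta_J(y)$.

The equalities in (P2) hold for this $J$. If $|J|\ge2$, they follow from the choice of $x,y$. If $|J|=1$, they hold because $\Delta_J(x)$ and $\Delta_J(y)$ are then labels of spokes. So these two intervals are disjoint. Thus no chord lies in $I$, and the $a$-edges of $I$ all come before, or all come after, its $b$-edges. That is, $I$ is plain.
\end{proof}

\begin{cor}\label{cor:lower}
Let $F\subseteq E(G)$. Let $H$ be an edge-ordered graph on $n$ vertices in which every non-adjacent pair has a witness for $(G,e)$ with some $e\in F$.
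\begin{itemize}
\item[(i)] If $1\le k<\infty$ and every $e\in F$ has height at least $k$, then
\[|E(H)|=\Omega_k\big(n(\log n/\log\log n)^{\alpha(k)}\big).\]
\item[(ii)] If every $e\in F$ has height at least $1$, then $|E(H)|=\Omega(n\sqrt{\log n})$.
\item[(iii)] If every $e\in F$ has a window that is not plain, then
\[|E(H)|=\Omega\big(n\sqrt{\log n/\log\log n}\big).\]
\end{itemize}
\end{cor}

\begin{proof}
Let $d=\max\{2,\lceil4|E(H)|/n\rceil\}$. We may assume that $d\le\log n$. At least $n/2$ vertices have degree at most $d$, and they contain an independent set $T$ with $|T|\ge n/(2d+2)\ge\sqrt n$. In each case, no pair in $T$ satisfies the corresponding conclusion of Lemma~\ref{lem:pair}. So $\log n$ is $O_k(d^{1+1/k}\log d)$, $O(d^2)$ and $O(d^2\log d)$, respectively. Together with $\log d\le\log\log n$, this gives the three bounds.
\end{proof}

\section{Orders of magnitude}

\subsection{Complete graphs}

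\begin{thm}\label{thm:complete}
Let $G$ be an edge-ordered complete graph on at least three vertices, and put
\[k_e=\max\{\hgt(G,e_0),\hgt(G,e_{\max})\},\qquad k_m=\hgt(G,e_0),\qquad k_s=\min_{f\in E(G)}\hgt(G,f).\]
Let $*\in\{e,m,s\}$ and $k=k_*$. Then both $sat_*(n,G)$ and $ssat_*(n,G)$ are
\[n(\log n)^{\alpha(k)+o(1)}.\]
More precisely, they are $\Theta(n)$ if $k=0$ and $\Theta(n\sqrt{\log n})$ if $k=1$. For every finite $k$ they are $\Omega\big(n(\log n/\log\log n)^{\alpha(k)}\big)$ and $O\big(n(\log n)^{\alpha(k)}\big)$.
\end{thm}

\begin{proof}
Every edge of $G$ has $A\cup B=\emptyset$. So every edge of height at most $k$ has a $\big(q,O((\log q)^{\alpha(k)})\big)$-system, by Lemma~\ref{lem:system} if $k<\infty$ and by the binary construction if $k=\infty$. Lemma~\ref{lem:transfer} gives $sat_*(n,G)=O(n(\log n)^{\alpha(k)})$.

Let $H$ be a host graph for $ssat_*$. It has no isolated vertex, which gives the lower bound for $k=0$. Every non-adjacent pair of $H$ has a witness for $e_0$ if $*=m$, witnesses for both $e_0$ and $e_{\max}$ if $*=e$, and a witness for some edge if $*=s$. In all cases it has a witness for an edge of height at least $k$. For $1\le k<\infty$ the lower bounds follow from Corollary~\ref{cor:lower}(i) and (ii). For $k=\infty$ we apply part (i) with arbitrarily large finite values.
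\end{proof}

Together with Claim~\ref{cl:example}, this gives the infinite hierarchy.

\begin{cor}
For every integer $k\ge0$, the functions $sat_e$, $sat_m$, $ssat_e$ and $ssat_m$ of $G_k$ are all $n(\log n)^{k/(k+1)+o(1)}$. In particular, each of them takes infinitely many orders of magnitude on edge-ordered graphs.
\end{cor}

The exponent $1$ occurs too. If $l(av)<l(aw)$ and $l(bv)>l(bw)$, then the intervals of $v$ and $w$ intersect and (T2) fails, so $ab$ has infinite height. For a small example of finite height, the $K_4$ with the order $ab,\,au,\,bu,\,aw,\,uw,\,bw$ has $sat_m=\Theta(n\sqrt{\log n})$.

\begin{claim}\label{cl:same}
Let $G$ be an edge-ordered complete graph on $r\ge3$ vertices, and let $*\in\{e,m\}$. Then $sat_*(n,G)=\Theta(ssat_*(n,G))$.
\end{claim}

\begin{proof}
Let $H$ be an optimal host graph for $ssat_*$, and let $d=\lceil4|E(H)|/n\rceil=O(\log n)$. As in Corollary~\ref{cor:lower}, we can choose $q=\lceil n^{1/5}\rceil$ independent vertices of degree at most $d$ as terminals. Since $G$ is complete, a witness at two terminals contains no third one. Replace each non-terminal by $r-2$ copies, one of each of $r-2$ colors. Let the copies inherit all edges and labels, except that vertices of the same color are not joined. This is a $(q,(r-2)d)$-system for $e_0$, and also for $e_{\max}$ if $*=e$. Lemma~\ref{lem:transfer} gives $sat_*(n,G)=O(dn)=O(|E(H)|)$.
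\end{proof}

\subsection{Arbitrary graphs}

By~\cite{BK}, $ssat_m(n,G)$ is bounded if $e_0$ is an isolated edge. The next theorem covers all other graphs.

\begin{thm}\label{thm:general}
Let $G$ be an edge-ordered graph whose first edge $e_0=ab$ is not isolated, and let $k=\hgt(G,e_0)$.
\begin{itemize}
\item[(i)] If all windows of $e_0$ are plain, then $ssat_m(n,G)=\Theta(n)$. Otherwise
\[ssat_m(n,G)=\Omega\big(n\sqrt{\log n/\log\log n}\big).\]
\item[(ii)] We have
\[n(\log n)^{\alpha(k)-o(1)}\le ssat_m(n,G)=O\big(n(\log n)^{\alpha(k+1)}\big).\]
In particular, $ssat_m(n,G)=n(\log n)^{1-o(1)}$ if and only if $k=\infty$.
\item[(iii)] If $N[a]=N[b]$, then $ssat_m(n,G)=n(\log n)^{\alpha(k)+o(1)}$.
\end{itemize}
The same holds for $ssat_e$, if $k$ is the larger of the heights of $e_0$ and $e_{\max}$, and the hypotheses of (i) and (iii) are required of both edges.
\end{thm}

\begin{proof}
A host graph has at most one isolated vertex, so it has $\Omega(n)$ edges. The other lower bounds follow from Corollary~\ref{cor:lower}, with $F=\{e_0\}$ or, for $ssat_e$, possibly $F=\{e_{\max}\}$. For the upper bounds, apply Lemma~\ref{lem:transfer} to the systems of Lemma~\ref{lem:plain} in (i), and to those of Lemma~\ref{lem:system} in (ii) and (iii). If $k=\infty$, use the binary construction instead.
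\end{proof}

\section{Open questions}

Our lower bounds hold for the saturation function of every edge-ordered graph, but we proved that our host graphs are $G$-free only when $G$ is complete. In particular, we do not settle the conjecture of~\cite{BK} that $sat_e(n,G)\le n^{1+o(1)}$ for every $G$.

For semisaturation, Theorem~\ref{thm:general} determines the exponent of $\log n$ unless $1\le k<\infty$ and $N[a]\ne N[b]$. In that case it leaves the interval from $\alpha(k)$ to $\alpha(k+1)$.

\begin{prob}
Is there an edge-ordered graph with $ssat_m(n,G)=n(\log n)^{\gamma+o(1)}$, where $\gamma$ is not a value of $\alpha$?
\end{prob}

For complete graphs of finite height at least $2$, our bounds differ by a power of $\log\log n$.

\begin{prob}
Determine the exact order of $sat_e(n,G_k)$ for $k\ge2$. Do complete graphs with the same value of $k_e$ always have saturation functions of the same order?
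\end{prob}

\end{document}
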